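\documentclass[11pt]{amsart}
\usepackage{hyperref,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}
\def\nor#1#2{{\bf N}_{{#1}}({{#2}})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Isomorphisms of Cayley digraphs]{On the isomorphism problem for Cayley digraphs over abelian groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a positive integer $r$. We show that isomorphism of Cayley digraphs over abelian groups with at most $r$ generators can be tested in polynomial time. This extends the solution of the isomorphism problem for circulants, which is the case $r=1$.

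We also solve the Babai--Frankl problem for groups of rank at most $r$ without small prime divisors: such a group is a CI-group, or a DCI-group, if and only if it is abelian of square-free exponent. The meaning of ``small'' depends only on $r$. The order may have any number of prime divisors, and no arithmetic condition relating them is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Throughout, digraphs and permutation groups are finite. Given a finite group $G$ and a subset $S$ of $G$, the \textit{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, with $s\in S$, as arcs. Every automorphism $\alpha$ of $G$ is an isomorphism from $\Cay(G,S)$ to $\Cay(G,\alpha(S))$. The group $G$ is a \textit{DCI-group} if, conversely, $\Cay(G,S)\cong\Cay(G,S')$ always implies $S'=\alpha(S)$ for some $\alpha\in\Aut(G)$. It is a \textit{CI-group} if this holds for inverse-closed sets. We say that $G$ has \textit{rank} at most $r$ if each of its Sylow subgroups is generated by $r$ elements. For an abelian group, this means that the group itself is generated by $r$ elements.

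Two problems have grown out of \'Ad\'am's conjecture on circulants:
\begin{itemize}
\item decide efficiently whether two given Cayley digraphs are isomorphic;
\item determine the CI-groups and the DCI-groups (Babai and Frankl~\cite{BF}).
\end{itemize}
The survey~\cite{LiSurvey} describes the early work on both.

For cyclic groups, polynomial-time isomorphism tests were found by Evdokimov and Ponomarenko~\cite{EP2} and by Muzychuk~\cite{Mu04}. Such tests are also known for some special families of abelian groups of rank two, for instance $C_p\times C_{p^k}$ with $p\in\{2,3\}$~\cite{Ry} and the groups of order $4p$ with $p$ prime~\cite{NP}. As far as we know, the problem has remained open for general abelian groups of rank two.

For the second problem there is a short list of candidates, see~\cite{LLP} and the recent update of P\'alfy~\cite{Pa}. In particular, a CI-group of order prime to $6$ is abelian of square-free exponent. The difficulty lies in proving that a candidate has the property. The group $C_p^5$ is a DCI-group~\cite{FK}, whereas $C_p^{2p+3}$ is not~\cite{So}. When several primes divide the order, the DCI property is known for cyclic groups of square-free order~\cite{Mu95}, for $C_p^4\times C_q$~\cite{KR}, and for $C_p^2\times C_q^2$ and $C_p^2\times C_n$ with $n$ square-free and prime to $p$~\cite{KMPRS}. Reductions to the Sylow subgroups have been obtained by Dobson~\cite{Do} under arithmetic conditions on the primes, and by Wu, Qin, Yu and Gao~\cite{WQYG} for cube-free order.

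Here we treat both problems in arbitrary fixed rank. Our first result places no restriction on the primes or on the exponent.

\begin{theorem}\label{thrm:alg}
For every $r$ there is a polynomial-time algorithm for the following task. Given abelian groups $V$ and $V'$ of rank at most $r$ by their addition tables, and given $S\subseteq V$ and $S'\subseteq V'$, find an isomorphism from $\Cay(V,S)$ to $\Cay(V',S')$ or report that there is none.
\end{theorem}

When the exponent is square-free and the primes are large, group automorphisms suffice.

\begin{theorem}\label{thrm:ci}
For every $r$ there is a number $p_0=p_0(r)$ with the following property. Every abelian group of square-free exponent and rank at most $r$, whose order has no prime divisor less than $p_0$, is a $\mathrm{DCI}$-group.
\end{theorem}

The bound $p_0$ does not depend on the number of primes, and congruences such as $p^i\equiv1\pmod q$ between them are allowed. By~\cite{So}, some lower bound on the primes is necessary. We do not obtain an explicit value for $p_0$. Together with the list of candidates, Theorem~\ref{thrm:ci} gives a classification.

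\begin{corollary}\label{cor:class}
Let $G$ be a finite group of rank at most $r$ whose order has no prime divisor less than $p_0(r)$. Then $G$ is a $\mathrm{CI}$-group if and only if it is a $\mathrm{DCI}$-group, and this happens if and only if $G$ is abelian of square-free exponent.
\end{corollary}

In particular, within this class a direct product of CI-groups of coprime orders is a CI-group, as predicted by Kov\'acs and Muzychuk~\cite{KM}.

Our starting point for Theorem~\ref{thrm:ci} is the method used by Du, Feng and Spiga~\cite{DFS} to enumerate bipartite Cayley digraphs, which comes from Dobson, Spiga and Verret~\cite{DSV}. It rests on a dichotomy. If $V$ is abelian and $\Cay(V,S)$ has automorphisms other than the translations, then either some of them normalize $V$, or the digraph is a generalized wreath product: $S\setminus K$ is a union of $H$-cosets for some subgroups $0<H\le K<V$. In~\cite{DFS} both alternatives are discarded because they are rare.

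In the isomorphism problem no connection set can be discarded. Instead we remove the second alternative by passing, for each orbit $X$ of a vertex-stabilizer, to a section of $V$ determined by $X$. On this section a version of the dichotomy shows that the translation group is subnormal in the relevant overgroup (Lemma~\ref{l:fitting}), and isomorphisms become polynomial maps of bounded degree. We then assemble the derivatives of these maps into one automorphism of $V$. The dichotomy also disposes of composition factors of Lie type (Lemma~\ref{l:solvable}).

Some other ideas are borrowed. The passage from isomorphisms to pairs of regular subgroups is due to Babai~\cite{Ba}. Conjugating two regular subgroups into a solvable group was done for cyclic groups by Muzychuk~\cite{Mu99}, and was used algorithmically in~\cite{MP}; Section~\ref{s:alg} follows that pattern. Lemma~\ref{l:fitting} is analogous to the description of Schur rings with trivial radical over cyclic groups~\cite{EP1}. Both theorems depend on the classification of finite simple groups through~\cite{Li}.

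The algorithm of~\cite{EP2}, unlike ours, does not need to be given the Cayley representations. This suggests the following.

\begin{question}
{\rm For fixed $r$, can one decide in polynomial time whether a digraph is isomorphic to a Cayley digraph over an abelian group of rank at most $r$?}
\end{question}

\section{Preliminary facts}\label{s:prelim}
Let $V$ be a finite abelian group, written additively. We write $V=V_p\oplus V_{p'}$ and $u=u_p+u_{p'}$ for the decompositions into $p$- and $p'$-parts. Permutations act on the left. We denote by $t_v$ the translation by $v$, by $\widehat W$ the group of translations by elements of $W\le V$, and we put $A:=\widehat V$. For $X\subseteq V$ we put $\rad X:=\{v\in V\mid X+v=X\}$. The Fitting subgroup of $G$ is $F(G)$. Textbook results on finite groups can be found in~\cite{Go,Hu}. We also need the facts below.

\begin{enumerate}
\item\label{f:blocks} Let $A\le G\le\Sym(V)$. Every $G$-invariant partition consists of the cosets of a subgroup, and we call such a subgroup a \textit{block}. Sums and intersections of blocks are blocks. The orbits of the stabilizer $G_0$ are the \textit{suborbits}. Two pairs $(x,y)$ and $(x',y')$ lie in the same $G$-orbit if and only if $y-x$ and $y'-x'$ lie in the same suborbit. For a suborbit $X$, both $\langle X\rangle$ and $\rad X$ are blocks: their cosets are the components of $\Cay(V,X)$ and the classes of vertices with equal out-neighborhoods. For blocks $R\le K$, let $G^{K/R}$ be the group induced on $K/R$ by the setwise stabilizer of $K$. Its stabilizer of $0$ is the image of $G_0$.

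\item\label{f:hall} Let $\pi$ be a set of primes. A group is \textit{$\pi$-separable} if each composition factor is a $\pi$-group or a $\pi'$-group. In such a group every $\pi$-subgroup lies in a Hall $\pi$-subgroup, and the Hall $\pi$-subgroups are conjugate. Groups of odd order are solvable.

\item\label{f:li} (Li~\cite[Theorem~1.1]{Li}.) Let $L$ be a primitive group, not of affine type, with a regular abelian subgroup $C$. Then $L$ has a unique minimal normal subgroup $T^k$, with $T$ non-abelian simple of degree $m$ and $k\ge1$, in its product action of degree $m^k$. Moreover $C=C_1\times\cdots\times C_k$, with $C_i$ regular on the $i$th coordinate. If $m>23$, then either $T=\Alt(m)$, or $T=\mathrm{PSL}_d(s)$ and each $C_i$ is a Singer subgroup of $\mathrm{PGL}_d(s)$.

\item\label{f:lp} (Larsen and Pink~\cite[Theorem~0.2]{LP}.) A non-abelian simple section of $\mathrm{GL}_d(p)$ either has order bounded in terms of $d$, or is of Lie type in characteristic $p$. Recall also that only finitely many simple groups of Lie type are alternating or have two different characteristics.

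\item\label{f:luks} (Luks~\cite{Lu}, with the bound of Babai, Cameron and P\'alfy~\cite{BCP}.) Fix $e$. Given two digraphs on a set $\Omega$ and generators of a group $M\le\Sym(\Omega)$ with no section $\Alt(e)$, one can find in polynomial time an element of $M$ carrying the first digraph to the second, or decide that there is none.

\item\label{f:poly} Let $V=\F_p^n$ and $\Delta_uf(x):=f(x+u)-f(x)$. The operators $\Delta_u$ generate the augmentation ideal $I$ of the group algebra $\F_p[V]$. A function $f:V\to\F_p$ is annihilated by $I^{k+1}$ if and only if it is a polynomial of degree at most $k$. These functions form a space of dimension at most $(k+1)^n$.

\item\label{f:lift} Fix $n$ and $N$. For all large $p$, any $N$ vectors of $\F_p^n$ can be lifted to $\Z_p^n$, where $\Z_p$ is the ring of $p$-adic integers, so that every dependent subfamily remains dependent. Indeed, the requirement is the vanishing of certain minors, so it defines one of finitely many schemes of finite type over $\Z$. After inverting a suitable integer, each of them is a finite union of smooth locally closed subschemes, and Hensel's lemma applies (see also~\cite{Gr}).

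\item\label{f:hh} (Hochster and Huneke~\cite[Theorem~1.1]{HH}.) Let $\mathfrak p_1,\ldots,\mathfrak p_s$ be prime ideals of height at most $r$ in a regular Noetherian ring containing a field, and let $\mathfrak b:=\bigcap_i\mathfrak p_i$. Then the symbolic power $\mathfrak b^{(rm)}$ lies in $\mathfrak b^m$. In particular, $\bigcap_i\mathfrak p_i^{rm}\subseteq\mathfrak b^m$ for every $m\ge1$.
\end{enumerate}

\section{Isomorphism testing for Cayley digraphs}\label{s:alg}
Let $V$ be an abelian group of rank at most $r$, let $\Gamma:=\Cay(V,S)$, and let $B_0$ be a regular abelian subgroup of $\Aut(\Gamma)$. Consider the triples $(G,B,(W_j))$ in which $B$ is conjugate to $B_0$ in $\Aut(\Gamma)$, we have $\langle A,B\rangle\le G\le\Aut(\Gamma)$, and
$$0=W_0<W_1<\cdots<W_s=V$$
is a chain of blocks for $G$. The groups $L_j:=G^{W_j/W_{j-1}}$ are the \textit{layers}. We call a triple \textit{extremal} if $s$ is as large as possible, subject to this $\prod_j|L_j|$ is as small as possible, and subject to both $|G|$ is as large as possible. In the next two lemmas we fix an extremal triple. Its layers are primitive, by the maximality of $s$.

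\begin{lemma}\label{l:frattini}
Let $R\le M$ be normal subgroups of $G$ with $M/R=T_1\times\cdots\times T_k$, where each $T_i$ is isomorphic to a non-abelian simple group $T$. Suppose that $M$ fixes every coset of $W_j$, and that $M$ and $R$ have different images in $L_j$. Let $\mathcal C$ be an $\Aut(T)$-invariant conjugacy class of proper non-trivial subgroups of $T$. Then, for some $i$, one of $\nor A{T_i}$ and $\nor B{T_i}$ normalizes no member of $\mathcal C$ in $T_i$.
\end{lemma}
\begin{proof}
Suppose otherwise. In one factor $T_i$ from each $A$-orbit, choose a member of $\mathcal C$ normalized by $\nor A{T_i}$, and take its $A$-conjugates. This gives an $A$-invariant subgroup $E/R=E_1\times\cdots\times E_k$, with $E_i\le T_i$ in $\mathcal C$. There is a $B$-invariant subgroup of the same kind, and the two are conjugate under $M$. Hence $\nor GE$ contains $A$ and a conjugate of $B$. By extremality, $\nor GE$ has the same layers as $G$, so the image of $E$ in $L_j$ is normal. However, modulo the image of $R$, the image of $M$ is a non-empty product of some of the $T_i$, and the image of $E$ is the product of the corresponding $E_i$. This is not a normal subgroup.
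\end{proof}

\begin{lemma}\label{l:layers}
Each layer is of affine type, or has degree $m^k$ with $m\le23$ and $k\le r$.
\end{lemma}
\begin{proof}
Suppose that $L_j$ is not affine and let $T,m,k$ be as in Fact~\eqref{f:li}. Since $W_j/W_{j-1}$ is a product of $k$ groups of order $m$, we have $k\le r$. Assume that $m>23$.

Let $R$ and $N$ be the kernels of $G$ on $V/W_{j-1}$ and on $V/W_j$. Then $1\ne N/R\le\prod_cL^c$, where $c$ runs over the cosets of $W_j$ and $L^c\cong L_j$ is the group induced on $c/W_{j-1}$. The projection of $N/R$ to $L^c$ is normal and non-trivial, so it contains $\soc(L^c)$. It follows that every minimal normal subgroup of $N/R$ lies in
$$M/R:=(N/R)\cap\prod_c\soc(L^c).$$
Thus $M/R$ is a non-trivial normal subgroup of $G/R$, and it projects onto each $\soc(L^c)$. Being a subdirect product of copies of $T$, it is a direct product of groups $T_i\cong T$. Each $T_i$ projects isomorphically onto a simple factor of some $\soc(L^c)$, and no other factor of $M/R$ projects onto the same one. By Fact~\eqref{f:li}, $\widehat{W_j}$ normalizes $T_i$ and induces on it a regular abelian group $C_i$ of degree $m$. The image of $\nor A{T_i}$ in $\Aut(T_i)$ centralizes $C_i$.

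If $T=\mathrm{PSL}_d(s)$, then this image normalizes $C_i\cap T_i$. Let $\mathcal C$ consist of the intersections of $T$ with Singer subgroups. This is a single $T$-class, because Singer subgroups are conjugate in $\mathrm{PGL}_d(s)$ and supplement $T$.

If $T=\Alt(m)$, then the image equals $C_i$, which is self-centralizing in $\Sym(m)$. When $m$ is prime, let $\mathcal C$ be the class of Sylow $m$-subgroups. Otherwise let $\mathcal C$ be the class of stabilizers of partitions into parts of size $\ell$, where $\ell$ is the least prime dividing $m$; note that $C_i$ preserves such a partition.

In each case $\mathcal C$ is $\Aut(T)$-invariant and $\nor A{T_i}$ normalizes one of its members. The same argument applies to $B$, contradicting Lemma~\ref{l:frattini}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:alg}$]
We may assume that $|V|=|V'|=n$. Suppose that $\varphi_0$ is an isomorphism from $\Gamma:=\Cay(V,S)$ to $\Gamma':=\Cay(V',S')$, and take an extremal triple for $B_0:=\varphi_0^{-1}\widehat{V'}\varphi_0$. There is an isomorphism $\varphi:\Gamma\to\Gamma'$ with $B=\varphi^{-1}\widehat{V'}\varphi$ and $\varphi(0)=0$. It maps the cosets of $W_j$ to the cosets of a subgroup $W_j'$ of $V'$.

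If $L_j\le\mathrm{AGL}_d(p)\le\mathrm{GL}_{d+1}(p)$ has degree $p^d$, then $W_j/W_{j-1}$ has exponent at most $pd$. So $p^d\le(pd)^r$, and $d$ is bounded in terms of $r$. By Lemma~\ref{l:layers}, there are therefore bijections $\beta_j:W_j/W_{j-1}\to\Omega_j$ carrying $L_j$ into a group $M_j\le\Sym(\Omega_j)$, which is either a symmetric group of degree at most $23^r$ or a group $\mathrm{AGL}_d(p)$ of bounded dimension. Put $\beta_j':=\beta_j\varphi^{-1}:W_j'/W_{j-1}'\to\Omega_j$.

For each $j$, choose any representative $x_c$ in each coset $c$ of $W_j$. Define a bijection $\beta:V\to\prod_j\Omega_j$ by giving $x\in c$ the $j$th coordinate $\beta_j(x-x_c)$. Define $\beta'$ on $V'$ in the same way. If $x'$ is the representative of $\varphi(c)$, then $t_{-x'}\varphi t_{x_c}=\varphi g$, where $g\in BA\subseteq G$ stabilizes $W_j$. Hence the map induced by $\varphi$ on the $j$th coordinate over $c$ is $\beta_jg\beta_j^{-1}\in M_j$. This shows that
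$$\beta'\varphi\beta^{-1}\in M:=M_1\wr M_2\wr\cdots\wr M_s.$$

The possible data $(W_j,W_j',M_j,\beta_j,\beta_j')_j$ can be listed in time $n^{O_r(1)}$. Indeed, $n$ has at most $n^2$ ordered factorizations $n=m_1\cdots m_s$ with all $m_j\ge2$. Given $W_j$, Hermite normal forms give a list of at most $(m_j+1)^{r^2}$ candidates for its subgroup $W_{j-1}$ of index $m_j$. There are at most two choices for $M_j$. The bijection $\beta_j$ is determined by $\beta_j(0)$ and the images in $M_j$ of $r$ generating translations, and $|M_j|\le m_j^{O_r(1)}$. The same bounds hold in $V'$.

For each item of the list, the algorithm searches $M$ for an isomorphism from $\beta(\Gamma)$ to $\beta'(\Gamma')$. By Fact~\eqref{f:lp}, $M$ has no section $\Alt(e)$, for some $e$ depending only on $r$. So each search takes polynomial time by Fact~\eqref{f:luks}. One of them succeeds if and only if $\Gamma\cong\Gamma'$.
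\end{proof}

\section{Generalized wreath products and solvable overgroups}\label{s:wreath}
From now on $r$ is fixed, and \textit{bounded} means bounded in terms of $r$ alone. We let $\pi$ be the set of all primes at least $p_0$. Here $p_0>23$ is subject to finitely many lower bounds, each depending only on $r$, which arise in the proofs. An abelian $\pi$-group of square-free exponent and rank at most $r$ is called \textit{admissible}.

\begin{definition}\label{def:reduced}
Let $V$ be admissible and let $A\le G\le\Sym(V)$. A \textit{wreath pair} for $G$ is a pair $(H,K)$ of subgroups with $0<H\le K<V$ such that $u+H\subseteq G_0u$ for every $u\in V\setminus K$. For a suborbit $X$, we say that $(G,X)$ is \textit{reduced} if
\begin{itemize}
\item[(a)] there is a chain of blocks from $0$ to $V$ whose successive indices are prime powers,
\item[(b)] $G_0$ has no non-trivial $\pi'$-quotient, and
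\item[(c)] $\langle X\rangle=V$ and $\rad X=0$.
\end{itemize}
\end{definition}

Solvable $\pi$-groups satisfy (a) and (b). If $G$ satisfies (a) and (b) and $X$ is any suborbit, then Fact~\eqref{f:blocks} shows that $(G^{K/R},X/R)$ is reduced, where $K:=\langle X\rangle$ and $R:=\rad X$.

\begin{lemma}\label{l:density}
If $(G,X)$ is reduced and $K$ is a proper subgroup of $V$, then $|X\setminus K|\ge|X|/(4r)$.
\end{lemma}
\begin{proof}
For a complex linear character $\chi$ of $V$, put $\mu(\chi):=|X|^{-1}\sum_{u\in X}\chi(u)$. Choose $\xi\ne1$ trivial on $K$ and let $\Xi:=\{\chi\mid\mu(\chi)=\mu(\xi)\}$. The span of $\Xi$ is an eigenspace of $\Cay(V,X)$, so it is $G$-invariant. Hence $\bigcap_{\chi\in\Xi}\ker\chi$ is a proper block. Let $U$ be a maximal proper block containing it. As $X$ generates $V$, we have $X\cap U=\emptyset$. The first term of the chain in (a) which is not contained in $U$ supplements $U$, so $V/U$ is an $\ell$-group for some prime $\ell$.

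The characters trivial on $U$ lie in the Sylow $\ell$-subgroup of $\langle\Xi\rangle$, and this is generated by the $\ell$-parts of at most $r$ members of $\Xi$. So one of these members, say $\chi$, takes a value other than $1$ on at least $|X|/r$ elements of $X$. For an algebraic number $z$, let $\tau(z)$ be the average of its Galois conjugates. The map $\tau$ is $\mathbb Q$-linear, and $|\tau(\omega)|\le1/2$ for a root of unity $\omega\ne1$ of odd order. Therefore
\[1-\frac{2|X\setminus K|}{|X|}\le\tau(\mu(\xi))=\tau(\mu(\chi))\le1-\frac1{2r}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:nowreath}
Let $(G,X)$ be reduced and let $W$ be a block of prime power order. Then there is no wreath pair $(H,K)$ with $H\le W\le K$.
\end{lemma}
\begin{proof}
Suppose that $(H,K)$ is such a pair. For $u\in X$, consider the subspace
$$Z_u:=\{z\in W\mid y-z\in G_0y\textrm{ for all }y\in u+W\}.$$
The defining condition says that $(0,y)$ and $(z,y)$ lie in the same $G$-orbit. Hence $g(Z_u)=Z_{g(u)}$ for $g\in G_0$. Define the \textit{density} of a subspace $Z\le W$ to be the proportion of $u\in X$ with $Z\le Z_u$. Put $\delta_1:=1/(4r)$ and $\delta_{k+1}:=\delta_k^2/5$. We have $H\le Z_u$ for $u\notin K$, so $H$ has density at least $\delta_1$ by Lemma~\ref{l:density}.

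Let $k\ge1$ be maximal such that the family $\mathcal Z$ of $k$-dimensional subspaces of density at least $\delta_k$ is non-empty. By maximality, each member of $\mathcal Z$ is the intersection of the $Z_u$ containing it. So $G_0$ permutes $\mathcal Z$. Also, the sum of two distinct members has density less than $\delta_{k+1}$. If $\mathcal Z$ had $s:=\lceil2/\delta_k\rceil\le3/\delta_k$ distinct members, then inclusion--exclusion would give
$$1\ge s\delta_k-\binom s2\delta_{k+1}\ge2-\frac9{10}.$$
Thus $|\mathcal Z|<3/\delta_r<p_0$, and by (b) the group $G_0$ fixes each $Z\in\mathcal Z$. Such a $Z$ lies in $Z_u$ for every $u\in X$. Hence $Z\le\rad X$, contradicting (c).
\end{proof}

The next two lemmas are our form of the dichotomy. In each of them, a failure of the conclusion produces a wreath pair.

\begin{lemma}\label{l:coprime}
If $(G,X)$ is reduced and $q$ is a prime, then $A_{q'}$ centralizes $O_q(G)$.
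\end{lemma}
\begin{proof}
Otherwise, let $P\le O_q(G)$ be minimal among the $A$-invariant subgroups not centralized by $A_{q'}$. The orbits of $P$ are the cosets of a subgroup $H\ne0$, and $H$ lies in the block $W:=O_q(G)0\le V_q$. Put
$$K:=V_q+\{v\in V_{q'}\mid t_v\textrm{ centralizes }P\}<V.$$
By Lemma~\ref{l:nowreath}, it suffices to show that $(H,K)$ is a wreath pair.

Let $u\notin K$, let $v:=u_{q'}$, and let $e$ be the order of $a:=t_v$. Coprime action gives $[P,a,a]=[P,a]\ne1$, so $P=[P,a]$ by minimality. The group $Y:=PA_q$ has the cosets of $V_q$ as its orbits. Put $S:=Y_0u-v\subseteq V_q$, and write $g':=a^{-1}ga$ for $g\in Y$. Since the $Y$-orbit of $(0,u)$ is $\{(x,y+v)\mid x,y\in V_q,\ y-x\in S\}$, we have $g'(x+S)=g(x)+S$ for $x\in V_q$. Let $\rho$ be the complex permutation representation of $Y$ on $V_q$, and let $\Theta:=\sum_{s\in S}\rho(t_s)$. Then
$$\Theta\rho(g)=\rho(g')\Theta\qquad(g\in Y).$$
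In particular, $\Theta^e$ commutes with $\rho(Y)$.

Decompose $\rho$ into irreducible $Y$-submodules. On each of them $\Theta$ is diagonalizable, with eigenvalues in the $q$th cyclotomic field, and $\Theta^e$ is scalar. As $e$ is prime to $2q$, this field contains no $e$th root of unity other than $1$. So $\Theta$ is scalar on each summand. Where this scalar is non-zero we have $\rho(g)=\rho(g')$, and so $P=[P,a]$ acts trivially. Thus $P$ fixes every vector in the image of $\Theta$, including the characteristic vector of $S$. Hence $S$ is a union of $H$-cosets and $u+H\subseteq Y_0u$.
\end{proof}

\begin{lemma}\label{l:bounded}
There is an integer $c=c(r)\ge r$ such that $|O_q(G)|\le q^c$ whenever $(G,X)$ is reduced and $q$ is a prime.
\end{lemma}
\begin{proof}
Put $Q:=O_q(G)$. By Lemma~\ref{l:coprime}, $Q$ acts faithfully on $V_q$.

\smallskip

\noindent\textsc{Claim: }Every elementary abelian normal $q$-subgroup $E$ of $G$ has bounded rank.

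\smallskip

\noindent Let $W:=E0$, a block contained in $V_q$. The stabilizer $E_x$ depends only on $x+W$, so it is normalized by $\widehat W$. Since $\dim E/E_x\le r$ and $\bigcap_xE_x=1$, the $r$th power of the augmentation ideal of $\F_q[W]$ annihilates $E$. The quotient of $\F_q[W]$ by this power has dimension at most $r^r$. Nakayama's lemma, applied to the dual of $E$, gives $\dim E\le r^r\dim E'$, where $E':=\cent E{\widehat W}$.

Each element of $E'$ has the form $x\mapsto x+f(x_q)$, where $f:V_q\to W$ is constant on the cosets of $W$. These functions form a translation-invariant space $\mathcal M\cong E'$. For $u\in V_q$ put $W_u:=\{f(u)-f(0)\mid f\in\mathcal M\}$. Then $\Delta_uf$ takes its values in $W_u$ for all $f\in\mathcal M$, and $W_u=0$ for $u\in W$. The maps $x\mapsto x+f(x_q)-f(0)$ lie in $G_0$, so $u+W_{u_q}\subseteq G_0u$ for every $u\in V$.

Let $U<V_q$ and put $H:=\bigcap_{u\in V_q\setminus U}W_u$. If $H\ne0$, then $W\le U$ and the wreath pair $(H,U+V_{q'})$ contradicts Lemma~\ref{l:nowreath}. So there are $u_1,\ldots,u_r\in V_q\setminus U$ with $\bigcap_iW_{u_i}=0$, and then $\Delta_{u_1}\cdots\Delta_{u_r}$ lies in the annihilator $\mathfrak a$ of $\mathcal M$ in $\F_q[V_q]$.

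Let $I_U$ be the ideal generated by the $\Delta_u$ with $u\in U$, and let $I:=I_{V_q}$. We show that $I^{r^k}\subseteq\mathfrak a+I_U$ when $U$ has codimension $k$. This is clear for $k=0$. For $k>0$, induction gives $I^{r^{k-1}}\subseteq\mathfrak a+I_U+(\Delta_{u_i})$ for each $i$, and we multiply these $r$ inclusions. Taking $U=0$, we get $I^{r^r}\subseteq\mathfrak a$. By Fact~\eqref{f:poly}, $\dim\mathcal M$ is bounded.~$_\blacksquare$

\smallskip

By Thompson's critical subgroup theorem~\cite[Theorem~5.3.11]{Go}, $Q$ has a characteristic subgroup $C$ of class at most $2$ whose centralizer in $Q$ is $Z:=Z(C)$. The group $Z$ has bounded rank by the claim, and exponent at most $q^r$. So $|Z|\le q^b$ with $b$ bounded. Choose at most $b$ points of $V_q$ whose pointwise stabilizer $C_*$ in $C$ meets $Z$ trivially. Then $C_*$ is abelian of index at most $q^{rb}$, and $C$ is generated by $C_*$ and $rb$ further elements $y_i$. The homomorphism $x\mapsto([x,y_i])_i$ embeds $C_*$ in $Z^{rb}$. Hence $\log_q|C|$ is bounded. So is $\log_q|Q|$, because $Q/Z$ embeds in $\Aut(C)$.
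\end{proof}

\begin{lemma}\label{l:fitting}
If $(G,X)$ is reduced and $G$ is solvable, then $A\le F(G)$. Moreover, each element of $O_q(G)$ acts on $V=V_q\oplus V_{q'}$ as a permutation of $V_q$ times the identity.
\end{lemma}
\begin{proof}
Let $q$ divide $|V|$. On a chief factor inside $O_q(G)$, the group $G$ induces a solvable irreducible linear group of dimension at most $c<q-1$. In such a group an element of order $q$ would have minimal polynomial of degree at least $q-1$, by the Hall--Higman theorem~\cite[Theorem~11.1.1]{Go}. So $A_q$ centralizes this factor. By Lemma~\ref{l:coprime}, $A_q$ centralizes every chief factor of $G$ inside $F(G)$. By Gasch\"utz's theorem, $F(G)/\Phi(G)$ is self-centralizing in $G/\Phi(G)$ and is a direct product of minimal normal subgroups. Hence $A_q\le F(G)$. The last assertion follows from Lemma~\ref{l:coprime}.
\end{proof}

\begin{lemma}\label{l:solvable}
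Let $\Gamma$ be a Cayley digraph over an admissible group $V$, and let $B_0\cong V$ be a regular subgroup of $\Aut(\Gamma)$. Then some solvable $\pi$-subgroup of $\Aut(\Gamma)$ contains $A$ and a conjugate of $B_0$.
\end{lemma}
\begin{proof}
Take an extremal triple $(G,B,(W_j))$. Since $p_0>23$, all layers are affine by Lemma~\ref{l:layers}. By Fact~\eqref{f:hall}, it suffices to prove that $G$ is $\pi$-separable. Suppose that it is not.

For a group $E$, let $E^*$ be the smallest normal subgroup with $\pi$-separable quotient. Then $E^*$ has no non-trivial $\pi$-separable quotient; in particular, it is perfect. Let $R$ be the largest $\pi$-separable normal subgroup of $G$, and let $M/R=T_1\times\cdots\times T_k$ be a minimal normal subgroup of $G/R$. Here the $T_i=M_i/R$ are isomorphic to a non-abelian simple group $T$ with $|T|\ge p_0$, and $M=M^*R$.

Let $j$ be minimal such that $M^*$ fixes every coset of $W_j$, and let $p$ be the prime dividing $|W_j:W_{j-1}|$. The image of $M^*$ in $L_j$ is non-trivial, so $T$ is a section of $\mathrm{GL}_r(p)$. By Fact~\eqref{f:lp} and the choice of $p_0$,
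\begin{equation}\label{eq:char}
p\textrm{ divides }|T|,\textrm{ and }T\textrm{ is not a section of }\mathrm{GL}_c(\ell)\textrm{ for any prime }\ell\ne p.
\end{equation}
We shall prove that $\nor A{T_1}$ induces a $p$-group on $T_1$. The argument applies equally to each $T_i$, and to $B$ after identifying the vertex set with $B$. This will contradict Lemma~\ref{l:frattini}, applied to $M^*/(M^*\cap R)$ and the class of Sylow $p$-subgroups.

Let $C:=\cent{MA}{M/R}$, a $\pi$-separable normal subgroup of $MA$. The kernel $N$ of $G$ on $V/W_{j-1}$ does not contain $M^*$, so $N\cap M\le R$ and $N$ centralizes $M/R$. Thus $\widehat{W_{j-1}}\le C$. The abelian socle of $L_j$ lies in the image of $M^*$, and hence in the image of $M^*\cap R\le C$. Therefore the $C$-orbit $W^+$ of $0$ is a subgroup containing $W_j$.

Intersecting $C$ with a Hall $\pi$-subgroup of $CA$ that contains $A$, we obtain an $A$-invariant Hall $\pi$-subgroup $Y$ of $C$. It has the same orbits as $C$, because $|W^+|$ is a $\pi$-number. The Frattini argument gives $MA=C\nor{MA}Y$. Hence $J:=\nor{MA}Y^*$ satisfies $J\le M^*$ and $JR=M$. Put
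$$P:=JYA.$$
Both $J$ and $Y$ are normal in $P$. The stabilizer of $W^+$ in $P$ is $YP_0=JY\widehat{W^+}$, which has no non-trivial $\pi'$-quotient. Since $Y$ is a $\pi$-group, the same holds for $P_0$. So $P$ satisfies (a) and (b) of Definition~\ref{def:reduced}.

Let $J_1:=(J\cap M_1)^*$, so that $J_1R=M_1$. Let $E$ be generated by the $A$-conjugates of $J_1$. Then $E=E^*$ is normal in $P$, all its simple quotients are isomorphic to $T$, and its orbits are the cosets of a subgroup $H\le W_j$. Put
$$U:=V_p+\{v\in V_{p'}\mid t_v\textrm{ centralizes }T_1\},$$
and note that $W_j\le V_p+W_{j-1}\le U$.

\smallskip

\noindent\textsc{Claim: }For every $u\in V\setminus U$, we have $u+H\subseteq P_0u$.

\smallskip

\noindent Put $X:=P_0u$, $K:=\langle X\rangle$ and $v:=u_{p'}\in K$. The translation $t_v$ centralizes no $A$-conjugate of $T_1$. So $[E,t_v]R=ER$, and hence $[E,t_v]=E$. As $t_v$ acts trivially on $V/K$, so does $E$. Thus $H\le K$.

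Let $\bar P:=P^{K/\rad X}$, and let $\bar E$ and $\bar Y$ be the images in $\bar P$ of $E$ and of the stabilizer of $K$ in $Y$. Both are normal in $\bar P$. The pair $(\bar P,X/\rad X)$ is reduced. By Lemma~\ref{l:coprime}, $t_v$ centralizes $O_p(\bar P)$, and hence so does $\bar E=[\bar E,t_v]$. For $\ell\ne p$, Lemma~\ref{l:bounded} and~\eqref{eq:char} show that $\bar E$ acts trivially on the Frattini quotient of $O_\ell(\bar P)$. Being perfect, it centralizes $O_\ell(\bar P)$.

Thus $\bar E$ centralizes $F(\bar P)\ge F(\bar Y)$. As $\bar Y$ is solvable, $[\bar Y,\bar E]\le\cent{\bar Y}{F(\bar Y)}\le F(\bar Y)$. The three subgroups lemma now gives $[\bar Y,\bar E]=1$. Since $H\le W^+\cap K$, the group $\bar E$ preserves each $\bar Y$-orbit. It induces there a semiregular group, which is a $\pi$-group and hence trivial. So $\bar E=1$, which gives $H\le\rad X$.~$_\blacksquare$

\smallskip

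For $g\in J_1$ and a coset $\gamma$ of $U$, let $g_\gamma$ act as $g$ on $\gamma$ and as the identity elsewhere. By the claim, $g_\gamma$ preserves every $G$-orbit on ordered pairs, so $g_\gamma\in\Aut(\Gamma)$. It acts trivially on $V/W_j$ and agrees with an element of $G$ on each coset of $W_j$. So adjoining it to $G$ preserves the chain and its layers. By the maximality of $|G|$, we have $g_\gamma\in G$.

Thus $G$ contains the direct product $J^+\ge J_1$ of the perfect groups $J_\gamma:=\{g_\gamma\mid g\in J_1\}$. Since $[J_1,J_\gamma]=J_\gamma$ and $J_1\le M_1\trianglelefteq M\trianglelefteq G$, we obtain first $J^+\le M$ and then $J^+\le M_1$. A non-trivial $J_\gamma$ is not $\pi$-separable and is normal in $J^+$, so it maps onto $T_1$. The $J_\gamma$ commute with one another, so exactly one of them is non-trivial. If $t_u$ normalizes $T_1$, then it normalizes $J_1$ and fixes this coset $\gamma$. Hence $u\in U$, and $t_u$ induces a $p$-element on $T_1$, as required.
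\end{proof}

\section{The Cayley isomorphism property}\label{s:ci}
For a polynomial map $\gamma$ of degree less than $p$ from $\F_p$ to an $\F_p$-space, we denote by $\frac d{dt}\gamma(t)|_{0}$ its coefficient of $t$.

\begin{lemma}\label{l:derivative}
There is an integer $D=D(r)$ with the following property. Let $V$ and $V'$ be $\F_p$-spaces of dimension $n\le r$, with $p\ge p_0$, and let $\varphi:V\to V'$ be a bijection with $\varphi(0)=0$. Let $Q\le\Sym(V)$ be a $p$-group of order at most $p^c$ such that $\widehat V\le Q$ and $\widehat{V'}\le Q':=\varphi Q\varphi^{-1}$. Then $\varphi$ is a polynomial map of degree at most $D$, and $\frac d{dt}\varphi(tu)|_0\in Q_0'\varphi(u)$ for every $u\in V$.
\end{lemma}
\begin{proof}
Let $\mathcal F_k(Q)$ be the space of functions $V\to\F_p$ annihilated by the $(k+1)$st power of the augmentation ideal of $\F_p[Q]$. If $\widehat V\le Q_1\trianglelefteq Q_2\le Q$, then $\mathcal F_k(Q_1)$ is a $Q_2$-module of dimension at most $(k+1)^r$, by Fact~\eqref{f:poly}. So it lies in $\mathcal F_{(k+1)^r}(Q_2)$. There is a subnormal chain of length at most $c$ from $\widehat V$ to $Q$. Hence all linear forms lie in $\mathcal F_D(Q)$ for a bounded $D$, and the same holds for $Q'$. If $\lambda$ is a linear form on $V'$, it follows that $\lambda\varphi\in\mathcal F_D(Q)\subseteq\mathcal F_D(\widehat V)$. This proves the first assertion.

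Put $y:=\varphi(u)$, $Y:=Q_0u$ and $Y':=\varphi(Y)=Q_0'y$. We next find equations of bounded degree for $Y'$. Choose linear coordinates on $V'$ such that, for each $i$, the level sets of $(x_1,\ldots,x_i)$ form a $Q'$-invariant partition. Let $\Sigma_i$ be the level set containing $y$, with $\Sigma_0=V'$. The stabilizer of $\Sigma_{i-1}$ in $Q_0'$ acts on the $i$th coordinate of $\Sigma_{i-1}$ by translations. Let $g_i$ be an element of this stabilizer that adds $1$, if there is one, and let $g_i:=1$ otherwise. Define
$$\sigma_i(x):=g_i^k(x),\qquad\textrm{where }0\le k<p\textrm{ and }k\equiv y_i-x_i\pmod p.$$
Then $\sigma_i$ maps each $Q_0'$-orbit into itself, and maps $Y'\cap\Sigma_{i-1}$ into $\Sigma_i$. So $\sigma:=\sigma_n\cdots\sigma_1$ satisfies $Y'=\{x\mid\sigma(x)=y\}$. For a linear form $\lambda$, we have $\lambda g_i^k=\sum_{h\le D}\binom kh\lambda(g_i-1)^h$, and each function $\lambda(g_i-1)^h$ lies in $\mathcal F_D(Q')$. As $p>D$, the map $\sigma_i$ is polynomial of degree at most $2D$.

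Finally we use Schur's multiplier argument. For a prime $\ell<p$, the number of directed walks of length $\ell$ from $x$ to $z$ in $\Cay(V,Y)$ is non-zero modulo $\ell$ exactly when $z-x\in\ell Y:=\{\ell v\mid v\in Y\}$. Since $\varphi$ maps $\Cay(V,Y)$ to $\Cay(V',Y')$, it maps $\Cay(V,\ell Y)$ to $\Cay(V',\ell Y')$. Iterating, we get $\varphi(tY)=tY'$ for all $t\ne0$. So the polynomial $\gamma(t):=\varphi(tu)/t$ satisfies $\sigma(\gamma(t))=y$ for all $t\ne0$. The left side has degree at most $(2D)^rD<p-1$, so the equality also holds at $t=0$. Thus $\gamma(0)\in Y'$.
\end{proof}

Lemma~\ref{l:derivative} will provide one derivative for each suborbit. The next lemma shows that these derivatives are compatible.

\begin{lemma}\label{l:linear}
Let $V$ be an $\F_p$-space of dimension $n\le r$, with $p\ge p_0$, and let $f:V\to V$ be any map. Call a pair $(u,\lambda)$, consisting of a vector and a linear form, \emph{tame} if $t\mapsto\lambda f(x+tu)$ is a polynomial of degree at most $D$ for every $x\in V$. Then there is a linear map $\alpha:V\to V$ such that $\lambda\alpha(u)=\frac d{dt}\lambda f(tu)|_0$ for every tame pair $(u,\lambda)$.
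\end{lemma}
\begin{proof}
These are linear equations in the $n^2$ entries of $\alpha$. So it suffices to solve any $N:=r^2+1$ of them, say those of the pairs $(u_i,\lambda_i)$, where we may assume $u_i\ne0$. Put $\mathrm{lg}(z):=\sum_{k=1}^{p-1}(-1)^{k-1}z^k/k$. On polynomials in $t$ of degree less than $p$, the operator $\mathrm{lg}(\Delta_1)$ is differentiation. Also, $\Delta_{u_i}^{D+1}$ annihilates $\lambda_if$. It is therefore enough to find an $\F_p$-linear map $\partial:V\to\F_p[V]$ with
\begin{equation}\label{eq:partial}
\partial(u_i)\equiv\mathrm{lg}(\Delta_{u_i})\pmod{\Delta_{u_i}^{D+1}}\qquad(1\le i\le N),
\end{equation}
and to put $\alpha(v):=(\partial(v)f)(0)$.

Identify $V$ with $\F_p^n$, with standard basis $e_1,\ldots,e_n$, and lift the $u_i$ to $\tilde u_i\in\Z_p^n$ as in Fact~\eqref{f:lift}. In the regular ring $\Lambda:=\F_p[[y_1,\ldots,y_n]]$, put
$$z_i:=\prod_{h=1}^n(1+y_h)^{\tilde u_{ih}}-1.$$
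The homomorphism $\Lambda\to\F_p[V]$ with $y_h\mapsto\Delta_{e_h}$ sends $z_i$ to $\Delta_{u_i}$.

Call $F\subseteq\{1,\ldots,N\}$ independent if $(u_i)_{i\in F}$ is linearly independent. In that case the linear parts of the $z_i$ with $i\in F$ are independent, so $\mathfrak p_F:=(z_i\mid i\in F)$ is a prime ideal of height at most $r$. Suppose moreover that $u_j=\sum_{i\in F}a_iu_i$. The vectors $\tilde u_i$ with $i\in F$ span a direct summand of $\Z_p^n$, so by the choice of the lifts $\tilde u_j=\sum_{i\in F}\tilde a_i\tilde u_i$, where $\tilde a_i\in\Z_p$ lifts $a_i$. Hence $1+z_j=\prod_{i\in F}(1+z_i)^{\tilde a_i}$. The functional equation of the logarithm has $p$-integral coefficients in degrees less than $p$, and so
\begin{equation}\label{eq:log}
\mathrm{lg}(z_j)\equiv\sum_{i\in F}a_i\,\mathrm{lg}(z_i)\pmod{\mathfrak p_F^{\,p}}.
\end{equation}

Put $k_j:=(r^22^N)^{N-j}(D+1)$. We may assume that $p\ge k_0$. Starting from $\partial_0:=0$, we construct linear maps $\partial_j:V\to\Lambda$ such that
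$$\partial_j(u_i)\equiv\mathrm{lg}(z_i)\pmod{z_i^{k_j}}\qquad(1\le i\le j).$$
The image of $\partial_N$ in $\F_p[V]$ then satisfies~\eqref{eq:partial}.

Given $\partial_{j-1}$, put $\eta:=\mathrm{lg}(z_j)-\partial_{j-1}(u_j)$. Let $\mathcal I$ be the family of independent sets $F\subseteq\{1,\ldots,j-1\}$ with $u_j\in\langle u_i\mid i\in F\rangle$. By~\eqref{eq:log} and the inductive hypothesis, $\eta\in\mathfrak p_F^{k_{j-1}}$ for each $F\in\mathcal I$. Since $|\mathcal I|\le2^N$ and $|F|\le r$, Fact~\eqref{f:hh} yields
$$\eta\in\Big(\bigcap_{F\in\mathcal I}\mathfrak p_F\Big)^{r2^Nk_j}\subseteq\prod_{F\in\mathcal I}\mathfrak p_F^{rk_j}\subseteq\prod_{F\in\mathcal I}\big(z_i^{k_j}\mid i\in F\big),$$
where an empty intersection or product means $\Lambda$. Therefore $\eta=\sum_E\eta_E$, where $E$ runs over the subsets of $\{1,\ldots,j-1\}$ meeting every member of $\mathcal I$, and $z_i^{k_j}$ divides $\eta_E$ for each $i\in E$. For such an $E$, the vector $u_j$ is not in the span of the $u_i$ with $i<j$ and $i\notin E$. Choose a linear form $\xi_E$ that vanishes on these $u_i$ and has $\xi_E(u_j)=1$. Then
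$$\partial_j(v):=\partial_{j-1}(v)+\sum_E\xi_E(v)\eta_E$$
satisfies $\partial_j(u_j)=\mathrm{lg}(z_j)$, and $\partial_j(u_i)\equiv\partial_{j-1}(u_i)\pmod{z_i^{k_j}}$ for $i<j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:ci}$]
Let $V$ be admissible and let $\varphi:\Cay(V,S)\to\Cay(V,S')$ be an isomorphism. By Lemma~\ref{l:solvable}, after composing $\varphi$ with an automorphism of $\Cay(V,S)$ and with a translation, we may assume that $\varphi(0)=0$ and that $A$ and $\varphi^{-1}A\varphi$ lie in a solvable $\pi$-subgroup $G$ of $\Aut(\Cay(V,S))$. The group $G':=\varphi G\varphi^{-1}$ also contains $A$.

For each prime $p$ dividing $|V|$, define $f_p:V_p\to V_p$ by $f_p(x):=\varphi(x)_p$. Let $\alpha_p$ be the linear map given by Lemma~\ref{l:linear} for $f_p$, and let $\alpha:=\bigoplus_p\alpha_p$.

\smallskip

\noindent\textsc{Claim: }For every suborbit $X$ of $G$ and every $u\in X$, we have $\alpha(u)\in X':=\varphi(X)$.

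\smallskip

\noindent Put $K:=\langle X\rangle$, $R:=\rad X$, $K':=\langle X'\rangle$ and $R':=\rad X'$. For $x\in V$, the map $\varphi_x:y\mapsto\varphi(x+y)-\varphi(x)$ belongs to $\varphi G_0$. By Fact~\eqref{f:blocks}, it induces a bijection $\bar\varphi_x:K/R\to K'/R'$ that conjugates $\bar G:=G^{K/R}$ to $\bar G':=(G')^{K'/R'}$.

Lemma~\ref{l:fitting} applies to both groups. Their Fitting subgroups are thus direct products of transitive groups on the Sylow subgroups of $K/R$ and of $K'/R'$. Consequently $\bar\varphi_x$ is a product of bijections
$$\bar\varphi_{x,p}:K_p/R_p\to K_p'/R_p',$$
each fixing $0$ and conjugating $O_p(\bar G)$ to $O_p(\bar G')$. These $p$-groups contain the translations, and they have order at most $p^c$ by Lemma~\ref{l:bounded}. By Lemma~\ref{l:derivative}, each $\bar\varphi_{x,p}$ is polynomial of degree at most $D$.

It follows that $(u_p,\lambda)$ is tame for $f_p$ whenever $\lambda$ vanishes on $R_p'$. Hence
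$$\alpha_p(u_p)+R_p'=\frac d{dt}\bar\varphi_{0,p}(tu_p+R_p)\Big|_0.$$
By Lemma~\ref{l:derivative} again, this is the image of $\varphi(u)_p+R_p'$ under an element of $O_p(\bar G')$ fixing $0$. Such an element leaves the other Sylow components unchanged. Multiplying these elements over all $p$, we find that $\alpha(u)+R'$ and $\varphi(u)+R'$ lie in the same suborbit of $\bar G'$. So $\alpha(u)\in X'+R'=X'$.~$_\blacksquare$

\smallskip

If $u\ne0$, then $0\notin X'$, so $\alpha$ is an automorphism of $V$. As $|X|=|X'|$, we have $\alpha(X)=\varphi(X)$ for every suborbit $X$. Since $S$ is a union of suborbits, $\alpha(S)=\varphi(S)=S'$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:class}$]
Every DCI-group is a CI-group. A CI-group of order prime to $6$ is abelian with elementary abelian Sylow subgroups~\cite{BF,LLP}. Theorem~\ref{thrm:ci} gives the remaining implication.
\end{proof}

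\end{document}
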